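\documentclass{amsproc}

\usepackage{amssymb}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sullivan algebras with only linear self-maps]{Sullivan algebras with only linear self-maps and the realization of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Costoya, M\'endez and Viruel that every finite group is the group of self-homotopy equivalences of elliptic rational spaces of arbitrarily high connectivity, and that these can be chosen to be rationalizations of inflexible manifolds. We use Sullivan algebras whose self-maps are all linear, so that the group can be read off from one polynomial identity. Neither graphs nor the obstruction theory of surgery are needed.
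\end{abstract}

\maketitle

\specialsection*{Introduction}

Kahn's realizability problem asks which groups occur as the group $\E(X)$ of self-homotopy equivalences of a simply connected space $X$ \cite{Ka}. For rational spaces even the trivial group is delicate, since the most familiar minimal models admit rescalings of their generators. Arkowitz and Lupton found a minimal Sullivan algebra with no such symmetry \cite[Example 5.1]{AL}, and Costoya and Viruel realized every finite group by attaching a graph to an algebra of this kind \cite{CV1}. These examples are $7$-connected.

Costoya, M\'endez and Viruel removed the bound on the connectivity in \cite{CMV1}. They introduced highly connected rigid algebras $M_k$, attached graphs to them, and proved that \emph{every finite group is $\E(X)$ for elliptic rational spaces $X$ of arbitrarily high connectivity, which may be taken to be rationalizations of equally connected inflexible manifolds}. Their proof combines Frucht's theorem \cite{Fr}, tables of non-divisibility statements, diophantine equations, and a long analysis of the decomposable terms of a self-map. The manifolds are then produced by rational surgery, in an appendix by Lambrechts and Stanley. In \cite[Section 4]{CMV2} the same blocks are attached to digraphs, again through a study of the degrees of elements, and it is noted that the blocks are rigid in the strict sense. Arbitrary groups have recently been realized by highly connected local CW-complexes, by means of longer computations in Lie models \cite{BLY}.

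Our purpose is a short proof of the theorem of \cite{CMV1}. We keep the blocks $M_k$ and make three changes. (i) All the arithmetic is reduced to one fact: for coprime $a$ and $b$, the equation $ia+jb=ab$ has no solution in positive integers. (ii) We add generators only in degrees where $M_k$ already has one. Every self-map is then linear, and the added generators can only be permuted and rescaled. A single polynomial selects the required permutations, and replaces the graph. The idea of placing invariant polynomials in the differential of $z$ is due to Costoya and Viruel \cite{CV2}, who use families of forms and obtain $7$-connected algebras that are not elliptic. (iii) The manifolds are obtained as boundaries, after attaching one handle to a regular neighbourhood.

Section \ref{sec:rigid} recalls the algebras $M_k$ and shows that they have just two self-maps (Theorem \ref{thm:rigid}). Section \ref{sec:realiz} introduces the new algebras (Definition \ref{def:AP}) and realizes every finite group (Theorems \ref{thm:main} and \ref{thm:groups}). It closes by showing that the method also handles the original graph algebras of \cite{CMV1} (Theorem \ref{thm:graph}). Section \ref{sec:manifolds} contains the application to inflexible and strongly chiral manifolds (Theorem \ref{thm:manifold}), and the Appendix supplies the handle construction. No result of \cite{CMV1} is used in the proofs.

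\section{Highly connected CDGA with two self-maps}\label{sec:rigid}

Our reference for rational homotopy theory is \cite{FHT}. Minimal Sullivan algebras are taken over $\Q$, simply connected and of finite type. Their homotopy category is dual to that of simply connected rational spaces of finite type, so an algebra and its space have isomorphic groups $\E$. A quasi-isomorphism between minimal algebras is an isomorphism, and homotopic morphisms have the same linear part \cite[\S\S 12, 14]{FHT}. Thus every class in $\E(M)$ is represented by an automorphism, and $\E(M)=\Aut(M)$ whenever distinct automorphisms have distinct linear parts.

Throughout, $k\ge 4$ is an even integer, and
\[
a=\tfrac{5k}{2}-1,\qquad b=3k-1,\qquad\text{so that}\quad 5b-6a=1 .
\]
In particular $a$ and $b$ are coprime, $9\le a<b$, and $b\ge 11$. The following algebras, modelled on the example of Arkowitz and Lupton, are those of \cite[Definition 1.1]{CMV1}.

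\begin{definition}\label{def:Mk}
Let $M_k=\big(\Lambda(x_1,x_2,y_1,y_2,y_3,z),d\big)$, where
\[\begin{array}{ll}
|x_1|=2a,\quad |x_2|=2b, & dx_1=dx_2=0,\\[2pt]
|y_j|=2a(4-j)+2bj-1,\qquad & dy_j=x_1^{4-j}x_2^{j}\quad (j=1,2,3),\\[2pt]
|z|=2ab-1, & dz=x_1^{b-11}\omega+x_1^b+x_2^a,
\end{array}\]
and $\omega=x_1^2y_2y_3-x_1x_2y_1y_3+x_2^2y_1y_2$.
\end{definition}

\begin{remark}\label{rem:omega}
We have $d(y_1y_2y_3)=x_1x_2\omega$, so $\omega$ is a cocycle. Its degree is $10a+10b-2=22a=|x_1^{11}|$, so $dz$ is homogeneous. The generators are listed in strictly increasing order of degree, and $M_k$ is $(5k-3)$-connected.
\end{remark}

\subsection*{A lemma on the generators of $M_k$}
The degree of $dz$ is the least common multiple of $|x_1|$ and $|x_2|$. This is the reason for the next lemma.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item No monomial of degree $2ab$ in $\Q[x_1,x_2]$ is divisible by $x_1x_2$.
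\item No decomposable monomial of $M_k$ has the degree of a generator.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $ia+jb=ab$ with $i,j>0$, then $a$ divides $j$ and $0<j<a$, which is absurd.

(2) A decomposable monomial has degree at least $|x_1^2|>|x_2|$. If its degree is odd, it is at least $|x_1y_1|>|y_3|$, since $6a>4b$. It remains to consider the degree $|z|$. A decomposable monomial of this degree is $pY$, with $p$ a monomial in $x_1,x_2$ and $Y\in\{y_1,y_2,y_3,y_1y_2y_3\}$. Replace $Y$ by $dy_j$ if $Y=y_j$, and by $x_1^{12}x_2$ if $Y=y_1y_2y_3$. This raises the degree by one (Remark \ref{rem:omega}), and the resulting monomial contradicts (1).
\end{proof}

\subsection*{Main theorem in Section \ref{sec:rigid}}
We recover \cite[Theorem 1.6]{CMV1}, in the strict form noted in \cite{CMV2}.

\begin{theorem}\label{thm:rigid}
The only endomorphisms of $M_k$ are the zero map and the identity. In particular, the monoid $[M_k,M_k]$ has exactly two elements.
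\end{theorem}

\begin{proof}
By Lemma \ref{lem:key}, an endomorphism $f$ multiplies each generator by a scalar. Write $f(x_1)=\alpha x_1$, $f(x_2)=\beta x_2$ and $f(z)=cz$. Then $f(y_j)=\alpha^{4-j}\beta^jy_j$ and $f(\omega)=\alpha^5\beta^5\omega$, so the equation $f(dz)=c\,dz$ reads
\[
c=\alpha^{b-6}\beta^5=\alpha^b=\beta^a .
\]
If $c=0$, then $\alpha=\beta=0$ and $f$ is the zero map. Otherwise $\alpha^6=\beta^5$, and $\alpha=\alpha^{5b-6a}=c^5/\beta^{5a}=1$. Hence $\beta=c=1$ and $f$ is the identity. The two maps have different linear parts, so they are not homotopic.
\end{proof}

\section{Realizing permutation groups by highly connected CDGA}\label{sec:realiz}

We now enlarge $M_k$ by copies of $x_2$ and of $z$. Let $P\in\Q[u_1,\dots,u_s]$ be a form of degree $r$, that is, a linear combination of products of $r$ variables. Its group of symmetries is the subgroup
\[
\Sigma(P)=\{\sigma\in\Sigma_s \mid P(u_{\sigma(1)},\dots,u_{\sigma(s)})=P\}
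\]
of the symmetric group $\Sigma_s$.

\begin{definition}\label{def:AP}
Suppose that $2\le r<a$. The minimal Sullivan algebra $A_k(P)$ has the generators of $M_k$, together with $u_1,\dots,u_s$ of degree $|x_2|$ and $z_1,\dots,z_s$ of degree $|z|$. The differentials of $x_1,x_2,y_1,y_2,y_3$ are as in $M_k$, and
\begin{gather*}
du_i=0,\qquad dz_i=u_i^a,\\
dz=x_1^{b-11}\omega+x_1^b+x_2^a+x_2^{a-1}(u_1+\dots+u_s)+x_2^{a-r}P .
\end{gather*}
\end{definition}

\begin{remark}\label{rem:fsigma}
The algebra $A_k(P)$ is $(5k-3)$-connected, and its quotient by the differential ideal generated by the $u_i$ and the $z_i$ is $M_k$. Each $\sigma\in\Sigma(P)$ defines an automorphism $f_\sigma$, which sends $u_i$ to $u_{\sigma(i)}$ and $z_i$ to $z_{\sigma(i)}$, and fixes the other generators.
\end{remark}

\subsection*{A lemma on the generators of $A_k(P)$}
No further arithmetic is required.

\begin{lemma}\label{lem:linear}
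Every endomorphism of $A_k(P)$ sends each generator to a linear combination of generators.
\end{lemma}

\begin{proof}
A decomposable monomial with the degree of a generator cannot involve $z$ or the $z_i$, which have the largest degree. Replacing every $u_i$ in it by $x_2$ would give a monomial excluded by Lemma \ref{lem:key}(2).
\end{proof}

\subsection*{Ellipticity of $A_k(P)$}
A finitely generated minimal algebra is \emph{elliptic} if its cohomology is finite-dimensional. We use the following criterion \cite[\S 32]{FHT}. In the differentials of the odd generators, delete the terms that contain an odd generator. If the resulting polynomials in the even generators have no common complex zero other than the origin, the algebra is elliptic. Its cohomology then satisfies Poincar\'e duality \cite{Hal}, in the formal dimension
\begin{equation}\label{eq:dim}
m=\sum_{|v|\ \mathrm{odd}}|v|-\sum_{|v|\ \mathrm{even}}(|v|-1),
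\end{equation}
where $v$ runs over the generators \cite[Theorem 32.6]{FHT}.

\begin{lemma}\label{lem:elliptic}
The algebra $A_k(P)$ is elliptic, of even formal dimension $m=2ab+10(a+b)-2+2sb(a-1)$.
\end{lemma}

\begin{proof}
At a common zero, $dz_i$ gives $u_i=0$. Then $dy_1$ and $dz$ give $x_1x_2=0$ and $x_1^b+x_2^a=0$, so $x_1=x_2=0$. The dimension follows from \eqref{eq:dim}.
\end{proof}

The \emph{degree} of an endomorphism of an elliptic algebra is the scalar by which it acts on $H^m$. We record a classical observation that goes back to Hopf.

\begin{proposition}\label{prop:hopf}
An endomorphism $f$ of an elliptic minimal algebra is an automorphism if and only if $\deg f\ne0$.
\end{proposition}

\begin{proof}
By Poincar\'e duality every non-zero class divides a generator of $H^m$. So if $\deg f\neq0$, then $H^*(f)$ is injective, hence bijective, and $f$ is an automorphism. The converse is clear.
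\end{proof}

\subsection*{Main theorem in Section \ref{sec:realiz}}

\begin{theorem}\label{thm:main}
The automorphisms of $A_k(P)$ are exactly the maps $f_\sigma$ with $\sigma\in\Sigma(P)$. Consequently
\[
\E\big(A_k(P)\big)=\Aut\big(A_k(P)\big)\cong\Sigma(P).
\]
\end{theorem}

We first deduce the realization theorem, \cite[Theorem 2.10]{CMV1}.

\begin{theorem}\label{thm:groups}
For every finite group $G$ and every sufficiently large even $k$, there is a $(5k-3)$-connected elliptic rational space $X_k$ with $\E(X_k)\cong G$. The spaces $X_k$ are pairwise not homotopy equivalent.
\end{theorem}

\begin{proof}
Embed $G$ in $\Sigma_s$ with $s\ge2$, and take the orbit sum familiar from Galois theory,
\[
P_G=\sum_{g\in G}u_{g(1)}u_{g(2)}^2\cdots u_{g(s)}^s .
\]
Distinct permutations give distinct monomials, and $\sigma$ carries $P_G$ to the corresponding sum over the coset $\sigma G$. So $\Sigma(P_G)=G$. For $a>s(s+1)/2$, let $X_k$ be the space with minimal model $A_k(P_G)$, and apply Theorem \ref{thm:main} and Lemma \ref{lem:elliptic}. The first non-zero homotopy group of $X_k$ lies in degree $5k-2$, which distinguishes these spaces.
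\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be an automorphism. By Lemma \ref{lem:linear}, $f(u_i)$ is a linear form in $x_2,u_1,\dots,u_s$, and $f(u_i)^a=df(z_i)$ is a linear combination of $dz,u_1^a,\dots,u_s^a$. Since $x_1^b$ does not occur in $f(u_i)^a$, the coefficient of $dz$ is zero. The $a$-th power of a linear form that involves two or more variables has mixed terms. Therefore
\[
f(u_i)=c_iu_{\sigma(i)},\qquad f(z_i)=c_i^az_{\sigma(i)},
\]
and $\sigma$ is a permutation because $f$ is injective.

It follows that $f$ induces a surjective endomorphism of the quotient $M_k$, which is the identity by Theorem \ref{thm:rigid}. By Lemma \ref{lem:linear}, $f$ then fixes $x_1$ and the $y_j$, and $f(z)=z+\sum_i e_iz_i$ for some $e_i\in\Q$. It also fixes $x_2$, because $x_1^3f(x_2)=df(y_1)=x_1^3x_2$. The equation $f(dz)=df(z)$ now reduces to
\[
x_2^{a-1}\sum_i c_iu_{\sigma(i)}+x_2^{a-r}f(P)=x_2^{a-1}\sum_i u_i+x_2^{a-r}P+\sum_i e_iu_i^a .
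\]
The exponents $a-1$, $a-r$ and $0$ of $x_2$ are distinct. Comparing their coefficients gives, in turn, $c_i=1$, $\sigma\in\Sigma(P)$ and $e_i=0$. Thus $f=f_\sigma$. Distinct maps $f_\sigma$ have distinct linear parts, which proves the last assertion.
\end{proof}

\subsection*{The graph algebras of Costoya, M\'endez and Viruel}
For any finite simple graph $\G=(V,E)$, the form $P=\sum_{\{v,w\}\in E}u_vu_w$ has $\Sigma(P)=\Aut(\G)$. So $A_k(P)$ realizes $\Aut(\G)$ for every $k$, and it is $(30n+17)$-connected when $k=6n+4$. The particular algebras used in \cite{CMV1} are therefore not needed. For completeness, we show that Lemma \ref{lem:key} also proves \cite[Theorem 2.9]{CMV1} for those algebras.

Let $n\ge1$ and $k=6n+4$, and put $t=x_2^{5n+3}$, so that $t^3=x_2^a$. Let $\G$ be connected, with more than one vertex, and write $w\sim v$ for adjacency. The algebra $M_n(\G)$ is obtained from $M_k$ by adjoining, for each $v\in V$, generators $x_v$ and $z_v$ with
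\[
|x_v|=|t|,\qquad |z_v|=|z|,\qquad dx_v=0,\qquad dz_v=x_v^3+t\,x_v\sum_{w\sim v}x_w .
\]
It is elliptic, since at a common zero $x_1=x_2=0$ and then $x_v=0$. Each $\sigma\in\Aut(\G)$ gives an automorphism $f_\sigma$ that permutes the $x_v$ and the $z_v$ and fixes $M_k$.

\begin{theorem}\label{thm:graph}
The maps $f_\sigma$ are the only automorphisms of $M_n(\G)$. Hence $\E(M_n(\G))\cong\Aut(\G)$, and every other endomorphism has degree zero.
\end{theorem}

\begin{proof}
Replacing each $x_v$ by $t$ and applying Lemma \ref{lem:key}(2), we see that no decomposable monomial has the degree of a generator of $M_k$. A decomposable monomial of degree $|t|$ is $p$ or $py_iy_j$, with $p$ a monomial in $x_1,x_2$. In the first case Lemma \ref{lem:key}(1), applied to $pt^2$, gives $p=t$. In the second case $p\,x_1^{14-i-j}x_2^{i+j-5}t^2$ has degree $2ab$, because $5b-6a=1$, and this contradicts the same lemma.

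Let $f$ be an automorphism. It multiplies $x_1,x_2,y_1,y_2,y_3$ by scalars. So no $x_v^3$ occurs in $f(dz)$, and $f(z)$ is a multiple of $z$. By Theorem \ref{thm:rigid}, $f$ is the identity on $M_k$. Write $f(x_v)=\ell_v+e_vt$, with $\ell_v$ linear in the $x_w$. Since $x_1$ does not occur in $f(dz_v)$, the element $f(z_v)$ is a combination of the $z_w$. Setting $x_2=0$ in $f(dz_v)=df(z_v)$ shows that $\ell_v^3$ has no mixed terms. Hence $\ell_v=c_vx_{\sigma(v)}$ and $f(z_v)=c_v^3z_{\sigma(v)}$, where $c_v\neq0$ and $\sigma$ is a permutation because $f$ is invertible.

The coefficient of $tx_{\sigma(v)}^2$ in $f(dz_v)=c_v^3dz_{\sigma(v)}$ is $3c_v^2e_v$ on the left and zero on the right. So every $e_v$ vanishes, and the equation becomes
\[
\sum_{w\sim v}c_wx_{\sigma(w)}=c_v^2\sum_{w\sim\sigma(v)}x_w .
\]
Thus $\sigma\in\Aut(\G)$, and $c_w=c_v^2$ whenever $w\sim v$. Every vertex has a neighbour, so $c_v=c_v^4$ and $c_v=1$. Therefore $f=f_\sigma$. The statement on degrees is Proposition \ref{prop:hopf}.
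\end{proof}

\section{Inflexible and strongly chiral manifolds}\label{sec:manifolds}

A closed connected oriented manifold is \emph{inflexible} if all its self-maps have degree $-1$, $0$ or $1$, and \emph{strongly chiral} if none has degree $-1$. Simply connected inflexible manifolds are of interest because they give rise to functorial seminorms on singular homology \cite{CL}.

To pass from algebras to manifolds we use a construction from \cite[Section 3]{CV1}. Let $A$ be an elliptic minimal algebra of even formal dimension $m$, let $\mu$ be a cocycle whose class generates $H^m(A)$, and put
\[
\tilde A=(A\otimes\Lambda w,\ dw=\mu).
\]
The following lemma is essentially contained in \cite{CV1}. We include its proof.

\begin{lemma}\label{lem:tilde}
Suppose that $A$ is generated in degrees less than $m-1$, that $\Aut(A)$ is finite, and that distinct automorphisms of $A$ have distinct linear parts. Then $\tilde A$ is an elliptic minimal algebra of formal dimension $2m-1$, we have $\E(\tilde A)\cong\Aut(A)$, and every endomorphism of $\tilde A$ has degree $0$ or $1$.
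\end{lemma}

\begin{proof}
The cocycle $\mu$ is decomposable for degree reasons, so $\tilde A$ is minimal. The exact sequence $0\to A\to\tilde A\to Aw\to0$ shows that its cohomology is finite-dimensional, with top group $H^{2m-1}(\tilde A)\cong H^m(A)w$.

An endomorphism $F$ of $\tilde A$ consists of an endomorphism $f$ of $A$ and an element $F(w)=\lambda w+\theta$, with $\theta\in A^{m-1}$, such that $f(\mu)=\lambda\mu+d\theta$. So every $f$ extends, necessarily with $\lambda=\deg f$, and $F$ is invertible exactly when $f$ is. By duality $H^{m-1}(A)=0$. Hence $f$ determines $\theta$ up to a coboundary, and $F$ up to homotopy. Homotopic automorphisms of $\tilde A$ have the same linear part, so they agree on $A$. This proves $\E(\tilde A)\cong\Aut(A)$.

Finally, $\deg F=\lambda\deg f=(\deg f)^2$. By Proposition \ref{prop:hopf}, either $\deg f=0$, or $f$ has finite order and $\deg f=\pm1$.
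\end{proof}

We obtain \cite[Theorem 3.1]{CMV1}, together with strong chirality.

\begin{theorem}\label{thm:manifold}
For every finite group $G$ and every $n\ge1$, there are infinitely many pairwise not homotopy equivalent $(30n+17)$-connected closed smooth manifolds $N$ that are inflexible and strongly chiral and satisfy $\E(N_\Q)\cong G$.
\end{theorem}

\begin{proof}
Take $A=A_k(P_G)$ as in the proof of Theorem \ref{thm:groups}, with $k\ge6n+4$. By Lemma \ref{lem:elliptic} and Theorem \ref{thm:main}, it satisfies the hypotheses of Lemma \ref{lem:tilde}. By Proposition \ref{prop:handle}, $\tilde A$ is the minimal model of a $(5k-3)$-connected closed smooth manifold $N$. Then $\E(N_\Q)\cong G$. A self-map of $N$ has the same degree as its Sullivan representative, and this is $0$ or $1$. Different values of $k$ give manifolds of different dimensions.
\end{proof}

The same argument applies to $A=M_n(\G)$, by Theorem \ref{thm:graph}. With \eqref{eq:dim} it gives the dimensions listed in \cite[Corollary 3.3]{CMV1}.

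\begin{corollary}
For all $n\ge1$ and $q>1$ there is a $(30n+17)$-connected inflexible and strongly chiral manifold of dimension
\[
1080n^2+1968n+791+q\,(720n^2+872n+264).
\]
\end{corollary}

\begin{proof}
Take a connected graph $\G$ with $q$ vertices. The formal dimension of $M_n(\G)$ is $m=540n^2+984n+396+q(360n^2+436n+132)$, and the manifold has dimension $2m-1$.
\end{proof}

\appendix
\section{Realization by boundaries of thickenings}

The proposition of Lambrechts and Stanley in \cite[Appendix]{CMV1} applies to general Poincar\'e duality spaces, and depends on rational surgery. For algebras of the form $\tilde A$ a direct construction is possible. It uses Spivak's idea of taking the boundary of a regular neighbourhood \cite{Sp}, and the classical relation between framings and self-intersections \cite{Wa}.

\begin{proposition}\label{prop:handle}
Let $A$ be an elliptic minimal algebra of even formal dimension $m$, generated in degrees greater than $c$, where $1\le c\le m-2$. Then $\tilde A$ is a Sullivan model of a $c$-connected closed smooth manifold of dimension $2m-1$.
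\end{proposition}

\begin{proof}
Every simply connected rational homotopy type contains a CW-complex whose cellular differential is zero \cite[Theorem 9.11]{FHT}. Since $H^{m-1}(A)=0$, the algebra $A$ is therefore a model of a complex $K=L\cup_\varphi e^m$, where $L$ is finite, $c$-connected and of dimension at most $m-2$.

Replace $L$ by a homotopy equivalent polyhedron of dimension at most $m-2$ in $\R^{2m}$, and let $T$ be a compact smooth regular neighbourhood of it. By general position, the inclusion $\partial T\to T$ is $(m+1)$-connected, and $\varphi$ is represented by an embedded $(m-1)$-sphere $S\subset\partial T$. The normal bundle of $S$ in $\partial T$ is stably trivial and has rank $m>\dim S$, so it is trivial. Choose a framing and attach a handle $D^m\times D^m$ along $S$. We get a compact oriented $2m$-manifold $W\simeq K$. Its boundary $N$ differs from $\partial T$ by one surgery on $S$, which does not affect $\pi_i$ for $i\le m-2$. So $N$ is $c$-connected.

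As $H_{m-1}(\partial T;\Z)=0$, the sphere $S$ bounds a chain in $\partial T$. Together with the core of the handle, this chain represents a generator $\xi$ of $H_m(W;\Z)$. Up to sign, $\xi\cdot\xi$ is the linking number of $S$ with its push-off along the first vector of the framing. Twisting the framing by the clutching function of the tangent bundle of $S^m$ changes this number by $\pm\chi(S^m)=\pm2$. We may thus assume that $\xi\cdot\xi\ne0$.

From now on coefficients are rational. Let $U\in H^m(W,N)$ be Lefschetz dual to $\xi$, so that $\langle U\alpha\beta,[W,N]\rangle=\langle\alpha\beta,\xi\rangle$ for $\alpha,\beta\in H^*(W)$. The right-hand side is a perfect pairing, by Poincar\'e duality for $A$. By Lefschetz duality, multiplication by $U$ is then an isomorphism $H^*(W)\to H^{*+m}(W,N)$. The image of $U$ in $H^m(W)$ is non-zero because $\xi\cdot\xi\neq0$. After rescaling $U$, this image is $[\psi(\mu)]$, where $\psi\colon A\to B=A_{PL}(W)$ is a Sullivan model.

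Let $J$ be the kernel of the restriction $B\to A_{PL}(N)$, and let $u\in J$ be a cocycle representing $U$. Sending $w$ to $0$ extends the restriction to a surjection
\[
(B\otimes\Lambda w,\ dw=u)\longrightarrow A_{PL}(N).
\]
Its kernel $J\oplus Bw$ is the mapping cone of the quasi-isomorphism $B\to J$ given by multiplication by $u$. So the kernel is acyclic and the surjection is a quasi-isomorphism. Finally, write $\psi(\mu)=u+d\eta$. Then $w\mapsto w+\eta$ extends $\psi$ to a morphism $\tilde A\to B\otimes\Lambda w$, which is a quasi-isomorphism by the five lemma.
\end{proof}

\begin{thebibliography}{CMV2}

\bibitem[AL]{AL}
M. Arkowitz and G. Lupton, \emph{Rational obstruction theory and rational homotopy sets}, Math. Z. \textbf{235} (2000), 525--539.

\bibitem[BLY]{BLY}
Y. Bai, X. Liu and C. Yang, \emph{Realization of permutation modules as homology of CW-complexes}, preprint (2026), arXiv:2610.04516.

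\bibitem[CMV1]{CMV1}
C. Costoya, D. M\'endez and A. Viruel, \emph{Homotopically rigid Sullivan algebras and their applications}, with an appendix by P. Lambrechts and D. Stanley, An Alpine Bouquet of Algebraic Topology, Contemp. Math., vol. 708, Amer. Math. Soc., 2018. Numbering refers to arXiv:1701.03705.

\bibitem[CMV2]{CMV2}
C. Costoya, D. M\'endez and A. Viruel, \emph{Realisability problem in arrow categories}, Collect. Math. \textbf{71} (2020), 383--405; arXiv:1901.03152.

\bibitem[CV1]{CV1}
C. Costoya and A. Viruel, \emph{Every finite group is the group of self-homotopy equivalences of an elliptic space}, Acta Math. \textbf{213} (2014), 49--62.

\bibitem[CV2]{CV2}
C. Costoya and A. Viruel, \emph{On the realizability of group actions}, Adv. Math. \textbf{336} (2018), 299--315; arXiv:1511.06322.

\bibitem[CL]{CL}
D. Crowley and C. L\"oh, \emph{Functorial seminorms on singular homology and (in)flexible manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 1453--1499.

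\bibitem[FHT]{FHT}
Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics, vol. 205, Springer, 2001.

\bibitem[Fr]{Fr}
R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem[Hal]{Hal}
S. Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem[Ka]{Ka}
D. W. Kahn, \emph{Realization problems for the group of homotopy classes of self-equivalences}, Math. Ann. \textbf{220} (1976), 37--46.

\bibitem[Sp]{Sp}
M. Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology \textbf{6} (1967), 77--101.

\bibitem[Wa]{Wa}
C. T. C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. (2) \textbf{75} (1962), 163--189.

\end{thebibliography}

\end{document}
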